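\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\End}{\on{End}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Perv}{\on{Perv}}
\newcommand{\modfin}{\text{\rm-mod}_{\mathit{fin}}}
\newcommand{\BC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
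\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title{Elliptic Springer theory by twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Nadler that the elliptic Grothendieck-Springer resolution is small and is generically a Weyl group cover. We also deduce their embedding of representations of the elliptic Weyl group into perverse sheaves. Two Borel reductions of a $G$-bundle share a maximal torus over an open subset of the curve, and twisting by this torus deforms the bundle, along with both reductions, to a regular semisimple one. This observation replaces the stratification of the Steinberg stack. The proof also does without Pl\"ucker data, Drinfeld's compactification, and the classification of bundles on an elliptic curve.
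\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over $\BC$. We fix a Borel subgroup $B=HN$ with unipotent radical $N$, and identify the maximal torus $H$ with $B/N$. Gothic letters denote Lie algebras, $W$ is the Weyl group, and $\Lambda_H=\Hom(\Gm,H)$.

\subsection{Springer theory}
The sheaf-theoretic approach to Springer theory \cite{L,BM} rests on the smallness of the Grothendieck-Springer resolution. We first recall the reason for smallness, in the form that will carry over to an elliptic curve.

Suppose that a proper map $X\to Y$ of varieties is a finite \'etale cover over a dense open subset $Y^\circ$. If the part of $X\times_YX$ lying over $Y^\circ$ is dense, then its complement has dimension less than $\dim Y$. A fiber of dimension $k>0$ contributes a fiber of dimension $2k$ to this complement, so the map is small. It is therefore enough to move any two points of a fiber, together, to a fiber over $Y^\circ$.

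\subsubsection{Rational setting}
Here we are given $v\in\fg$ and two Borel subalgebras containing it. They share a Cartan subalgebra. If $h$ is a regular element of it, then $v+th$ stays in both Borel subalgebras, and is regular semisimple for all but finitely many $t\in\BC$.

\subsubsection{Trigonometric setting}
Here we are given $g\in G$ and two Borel subgroups containing it. The same purpose is served by $g\lambda(t)$, for $t\in\BC^\times$, where $\lambda$ is a regular coweight of a common maximal torus.

\subsection{Elliptic Springer theory}
Now let $E$ be a smooth projective curve of genus one. The elliptic Grothendieck-Springer resolution is the induction map from degree zero $B$-bundles to degree zero semistable $G$-bundles on $E$. Ben-Zvi and Nadler \cite{BZN} showed that it is small and generically a $W$-cover (Theorem~\ref{main thm} below), and drew the following consequence.

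\begin{thm}[\cite{BZN}]\label{intro thm}
Let $W_E=(\pi_1(E)\otimes\Lambda_H)\rtimes W$. There is a fully faithful functor
$$
\xymatrix{
\cS_E:\BC[W_E]\modfin\ar@{^(->}[r] & \Perv_\cN(\Bun_G^{ss}(E))
}
$$
where the source consists of finite-dimensional representations, and the target of perverse sheaves whose singular support is nilpotent.
\end{thm}

Our purpose is to give a simpler proof of these results. In the elliptic setting we are given a $G$-bundle with two degree zero $B$-reductions. The analogue of multiplying by $\lambda(t)$ is twisting by the $H$-bundle
$$
\lambda(\cO_E(y-x)),
$$
where the point $x$ is fixed and $y$ moves away from it. This twist changes nothing outside $\{x,y\}$. So it requires a common maximal torus only on a Zariski open subset of $E$, and the Bruhat decomposition supplies one. We never need to know how the two reductions sit relative to each other over the rest of the curve. The details are in Lemma~\ref{dense}.

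\subsubsection{Earlier arguments}
In \cite{BZN}, properness comes from the Pl\"ucker description of $B$-bundles, Drinfeld's compactification \cite{BG}, and the semistability of the vector bundles associated with irreducible representations. Smallness is then obtained in four steps. A degree zero reduction is shown to be determined by its value at one point. The Steinberg stack of pairs of reductions is cut into stacks of bundles for the groups $B\cap wBw^{-1}$. Their dimensions are computed by induction along a solvable filtration. Finally, their projections to the stack of $H$-bundles are shown to be equidimensional. The twist above replaces these four steps. We obtain properness directly from the definition of semistability, and we include proofs of surjectivity and of the description of the generic locus, which are not written out in \cite{BZN}.

Fr\u{a}\c{t}il\u{a} \cite{F} extended the theorem to all degrees and removed the hypothesis of \cite{BZN} that $[G,G]$ be simply connected. His proof uses Drinfeld's compactification and Schieder's results \cite{Sch} on the relative position of two reductions. We treat only degree zero, and likewise make no hypothesis on $[G,G]$. Recently Bu and Hennecart \cite{BH} constructed the stratification by relative position for the Steinberg stacks of a large class of smooth stacks. The finer structure of the stack of semistable bundles is described by the analytic uniformization of Li and Nadler \cite{LN} and the Jordan decomposition of Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite{FGL}. None of these results is used here.

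\subsubsection{Borrowed ideas}
The twist is a Hecke modification. That such modifications carry $B$-reductions along is familiar from Drinfeld and Simpson \cite{DS}, and twisting by a commutative group of symmetries is familiar from Ng\^o's work on the Hitchin fibration \cite{Ngo}. What appears to be new is its use on a pair of reductions to prove smallness.

The supporting lemmas follow known lines. The proof of properness is the usual degeneration of a section into a section plus vertical curves, which underlies the stable map compactifications of \cite{C,GSB,D}. Surjectivity is deduced from properness as in \cite[\S2.1]{D}. The use of cohomology vanishing to define the generic locus is taken from \cite{F}, and the description of this locus as a quotient by $W$ is also a special case of the results of \cite{FGL}.

\section{Main statements}\label{sect main}

Let $\cH_E$ be the stack of degree zero $H$-bundles on $E$, and $\cB_E$ the stack of $B$-bundles whose induced $H$-bundle has degree zero. Let $\cG_E$ be the semistable locus in the component of $\Bun_G(E)$ containing the trivial bundle. As recalled in Section~\ref{sect prelim}, these stacks are smooth and irreducible of dimension zero, and induction gives a diagram
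$$
\xymatrix{
\cG_E & \ar[l]_-{\mu_E}\cB_E\ar[r]^-{\nu_E} & \cH_E.
}
$$

An $H$-bundle is the same as a $G$-bundle $P$ with a section of $P/H$. The right action of $W=N_G(H)/H$ on $P/H$ therefore makes $W$ act on $\cH_E$, over $\cG_E$. Quotients by $W$ refer to this action. On isomorphism classes, it is the usual faithful action on the abelian variety $\Pic^0(E)\otimes\Lambda_H$.

For an $H$-bundle $F$ and a root $\alpha$, write $F_\alpha$ for the associated line bundle. There are two natural notions of regularity, giving dense open substacks
$$
\cH_E^r\subset\cH_E^\circ\subset\cH_E.
$$
We put $F$ in $\cH_E^\circ$ if no $F_\alpha$ is trivial, and in $\cH^r_E$ if its isomorphism class has trivial stabilizer in $W$. The first inclusion holds because the reflection $s_\alpha$ fixes $F$ when $F_\alpha$ is trivial. Similarly, there are two regular semisimple loci
$$
\cG_E^{rs}\subset\cG_E^\circ\subset\cG_E.
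$$
Both consist of bundles $P$ induced from $H$-bundles. For $\cG_E^\circ$ we require $\dim\Aut(P)=\dim H$, and for $\cG_E^{rs}$ we require $\Aut(P)=H$.

\begin{example}
The two notions are not distinguished in \cite{BZN}, but they can differ even for simply connected groups (compare the disconnected automorphism groups in \cite{FGL}). For $G=G_2$, choose $F$ so that it identifies the root lattice modulo $2$ with the $2$-torsion of $\Pic^0(E)$. No root is divisible by $2$, so $F$ lies in $\cH_E^\circ$, but $F$ is fixed by $-1\in W$. We prove the theorem for both notions.
\end{example}

As in \cite{BZN}, we call a representable map of irreducible stacks \emph{small} if it is proper and surjective and, for each $k>0$, the locus in the target where the fiber has dimension $k$ has codimension greater than $2k$.

\begin{thm}[{\cite[Theorem 2.2]{BZN}}]\label{main thm}
(1) The map $\mu_E:\cB_E\to\cG_E$ is small.

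(2) The loci $\cG_E^{rs}$ and $\cG_E^\circ$ are open and dense, and over them $\mu_E$ is a $W$-cover. More precisely, there are Cartesian diagrams
$$
\xymatrix{
\mu_E^{-1}(\cG_E^{rs})\ar[d]_-{\nu_E}^-\sim\ar[r]^-{\mu_E} & \cG_E^{rs}\ar[d]^-\sim
&& \mu_E^{-1}(\cG_E^\circ)\ar[d]_-{\nu_E}^-\sim\ar[r]^-{\mu_E} & \cG_E^\circ\ar[d]^-\sim\\
\cH_E^r\ar[r] & \cH_E^r/W
&& \cH_E^\circ\ar[r] & \cH_E^\circ/W.
}
$$
\end{thm}

Since $H$ is connected, local systems on $\cH_E$ are the same as local systems on $\Pic^0(E)\otimes\Lambda_H$. This variety has fundamental group $\pi_1(E)\otimes\Lambda_H$, and $W$ fixes its origin. So a finite-dimensional representation of $W_E$ amounts to a $W$-equivariant local system $\cL$ of finite rank on $\cH_E$. Its Grothendieck-Springer sheaf is
$$
S_{E,\cL}=\mu_{E!}\nu_E^*\cL.
$$
We regard sheaves on the component $\cG_E$ as sheaves on $\Bun_G^{ss}(E)$ by extension by zero. After trivializing the canonical bundle of $E$, a covector to $\cG_E$ at $P$ is an element of $H^0(E,\fg_P^*)$. The cone $\cN$ consists of the covectors with nilpotent values.

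The precise form of Theorem~\ref{intro thm} is the following.

\begin{corollary}[{\cite[Corollary 2.4]{BZN}}]\label{main cor}
(1) The complex $S_{E,\cL}$ is perverse, and is the middle extension of its restriction to $\cG_E^{rs}$. Its singular support lies in $\cN$, and
$$
\End(S_{E,\cL})\simeq\End_{\Loc(\cH_E)}(\cL)\rtimes\BC[W].
$$

(2) The functor $\cS_E(\cL)=(S_{E,\cL})^W$ from $\BC[W_E]\modfin$ to $\Perv_\cN(\Bun_G^{ss}(E))$ is fully faithful.
\end{corollary}

Section~\ref{sect prelim} lists the general facts that we use, and Section~\ref{sect proofs} contains the proofs.

\section{Geometric reminders}\label{sect prelim}

\subsection{Line bundles}\label{line}
By Riemann-Roch, a line bundle of positive degree on $E$ has a nonzero section, and a nontrivial line bundle of degree zero has no cohomology. A vector bundle filtered by degree zero line bundles is semistable. By the Jordan-H\"older theorem for semistable bundles \cite{Ses}, these line bundles and their multiplicities do not depend on the filtration.

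\subsection{Reductions}\label{reductions}
A $B$-bundle is the same as a $G$-bundle $P$ with a section $\sigma$ of $P/B\to E$. The section determines a subbundle $\fb_\sigma\subset\fg_P$ of Borel subalgebras, and pulls back the relative tangent bundle $T_{(P/B)/E}$ to $\fg_P/\fb_\sigma$. Let $F$ be the induced $H$-bundle. Then $\fg_P$ has a filtration whose graded pieces are $\dim H$ copies of $\cO_E$ and the $F_\alpha$, and $\fg_P/\fb_\sigma$ has one whose graded pieces are the $F_\alpha$ with $\alpha<0$.

The line bundle $A=\det T_{(P/B)/E}$ is ample on the fibers of $P/B\to E$, since the anticanonical bundle of $G/B$ is ample. It has degree zero on every degree zero reduction. So in a family of $G$-bundles over a base $S$ of finite type, the degree zero reductions have a fixed Hilbert polynomial, for the polarization obtained by twisting $A$ by a sufficiently positive line bundle on $E$. They form an open subscheme of the corresponding Hilbert scheme, which is projective over $S$ \cite{Gr}.

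\subsection{Moduli}\label{moduli}
A $G$-bundle $P$ is semistable if
\begin{equation}\label{ss}
\deg\sigma^*T_{(P/Q)/E}\geq0
\end{equation}
for every parabolic subgroup $Q$ and every section $\sigma$ of $P/Q$. This is an open condition \cite{R75,R96}.

For $K=G,B,H$, the stack $\Bun_K(E)$ is smooth, with tangent complex $R\Gamma(E,\mathfrak k_P)[1]$ at $P$. Hence $\cG_E$, $\cB_E$ and $\cH_E$ have dimension zero by Riemann-Roch. The stack $\cH_E$ is connected. So is $\cB_E$, because conjugation by a regular dominant coweight degenerates any $B$-bundle to the one induced from its $H$-bundle. Each of the three stacks is thus open in a smooth connected stack, and so irreducible.

If $(P,\sigma)\in\cB_E$, then $\fg_P$ is semistable of degree zero by \S\ref{line}. The bundles in \eqref{ss} are quotients of $\fg_P$, so $P$ is semistable. As $\cB_E$ is connected, $\mu_E$ does take values in $\cG_E$.

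\subsection{Sheaves}\label{sheaves}
Let $f:X\to Y$ be a proper map of smooth varieties, $\cE$ a local system of finite rank on $X$, and $j:V\to Y$ a dense open embedding.
\begin{enumerate}
\item[(a)] If $f$ is small, and is finite \'etale over $V$, then $f_!\cE[\dim X]$ is the middle extension of its restriction to $V$ \cite[\S6.2]{GM}. (The proof for constant coefficients applies to $\cE$ and its dual, since a fiber of dimension $k$ has no cohomology above degree $2k$.)
\item[(b)] The functor $j_{!*}$ is additive and fully faithful \cite{BBD}.
\item[(c)] Each covector $\xi\in T_y^*Y$ in the singular support of $f_!\cE$ satisfies $df_x^*\xi=0$ for some $x\in f^{-1}(y)$ \cite[Proposition 5.4.4]{KS}.
\end{enumerate}
These facts apply to representable maps of smooth stacks by passing to smooth charts. They are needed only for the corollary.

\section{Main arguments}\label{sect proofs}

Set $\cB_E^\circ=\nu_E^{-1}(\cH_E^\circ)$. Let $\cZ_E=\cB_E\times_{\cG_E}\cB_E$ be the Steinberg stack, which classifies a $G$-bundle $P$ with two degree zero reductions $\sigma_1,\sigma_2$. Let $\cZ_E^\circ$ be the open substack where $(P,\sigma_1)\in\cB_E^\circ$.

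\begin{lemma}\label{dense}
The substack $\cZ_E^\circ$ is dense in $\cZ_E$.
\end{lemma}

\begin{proof}
Let $(P,\sigma_1,\sigma_2)$ be a $\BC$-point of $\cZ_E$. Since $B$-bundles are Zariski locally trivial, we can trivialize $P$ over a nonempty open $U\subset E$ so that $\sigma_1$ is the constant point $B\in G/B$. After shrinking $U$, the map $\sigma_2:U\to G/B$ lands in one Bruhat cell $NwB/B$. The orbit map $N\to NwB/B$ has a section, so after changing the trivialization by a map $U\to N$ we have
$$
\sigma_1|_U=B,\qquad \sigma_2|_U=wB.
$$
Both points of $G/B$ are fixed by $H$.

Choose $x\in U$ and $\lambda\in\Lambda_H$ with $\langle\alpha,\lambda\rangle\neq0$ for all roots $\alpha$. For $y\in U$, the $H$-bundle $M^y=\lambda(\cO_E(y-x))$ is trivialized away from $\{x,y\}$. Let $P^y$ be obtained by gluing
$$
P|_{E\setminus\{x,y\}}\qquad\text{and}\qquad (M^y\times^HG)|_U
$$
along $U\setminus\{x,y\}$, where both are trivialized. The fixed points $B$ and $wB$ define sections of $M^y\times^H(G/B)$. These glue with $\sigma_1$ and $\sigma_2$ to give reductions $\sigma_1^y,\sigma_2^y$ of $P^y$.

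This is an algebraic family in $y$. Indeed, the same gluing makes sense on $E\times U$ with the line bundle $\cO(D_1-D_0)$, where $D_1$ is the diagonal and $D_0=\{x\}\times U$. The divisor $D_1-D_0$ restricts to zero on $E\times\{x\}$, so the member at $y=x$ is the original triple. Degrees are constant in the family, so we obtain a map $U\to\cZ_E$.

If $F$ is the $H$-bundle of $\sigma_1$, then that of $\sigma_1^y$ is $F\otimes M^y$, with root bundles
$$
F_\alpha\otimes\cO_E(y-x)^{\otimes\langle\alpha,\lambda\rangle}.
$$
The map $y\mapsto\cO_E(y-x)$ is injective, and multiplication by a nonzero integer on $\Pic^0(E)$ has finite fibers. So for all but finitely many $y$, none of these bundles is trivial. Hence $(P,\sigma_1,\sigma_2)$ lies in the closure of $\cZ_E^\circ$.
\end{proof}

\begin{lemma}\label{proper}
The map $\mu_E$ is representable and proper.
\end{lemma}

\begin{proof}
By \S\ref{reductions}, it is representable, separated and of finite type, so it suffices to extend reductions along curves. Let $\Delta$ be a smooth connected curve with a point $0$, let $P$ be a family of semistable bundles over $\Delta$, and let $\sigma$ be a family of degree zero reductions over $\Delta\setminus\{0\}$.

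The closure $C\subset P/B$ of the image of $\sigma$ is an integral surface, flat over $\Delta$. The projection $C\to E\times\Delta$ is proper and birational, hence an isomorphism away from finitely many points of $E\times\{0\}$. As a cycle, the special fiber is therefore
$$
[C_0]=[\sigma_0(E)]+V,
$$
where $\sigma_0$ is a section of $P_0/B$, and $V$ is the sum of the contracted curves, with positive multiplicities. By flatness, $A$ has degree zero on $C_0$. It has nonnegative degree on $\sigma_0(E)$ by \eqref{ss}, and positive degree on each contracted curve by ampleness. Thus $V=0$. Now $C\to E\times\Delta$ is finite and birational with normal target, so it is an isomorphism. Its inverse extends $\sigma$, and the extension has degree zero since degrees are constant in families.
\end{proof}

\begin{lemma}\label{etale}
The map $\nu_E:\cB_E^\circ\to\cH_E^\circ$ is an equivalence, inverse to induction along $H\subset B$. The map $\mu_E$ is \'etale on $\cB_E^\circ$.
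\end{lemma}

\begin{proof}
Let $P_B$ be a family in $\cB_E^\circ$ over an affine scheme $S$, with $H$-bundle $F$. We must show that $P_B$ has a unique reduction to $H$. By \S\ref{line} and base change, $H^*(E\times S,F_\alpha)=0$ for all $\alpha$. Let $N_i\subset N$ be generated by the root subgroups of height at least $i$. The local lifts of a section of $P_B/HN_i$ to $P_B/HN_{i+1}$ form a torsor under the sum of the $F_\alpha$ with $\alpha$ of height $i$. So there is exactly one global lift. Starting from $HN_1=B$, we find that $P_B/H$ has exactly one section.

The relative tangent complex of $\mu_E$ at $(P,\sigma)$ is $R\Gamma(E,\fg_P/\fb_\sigma)$. On $\cB_E^\circ$ it vanishes, since $\fg_P/\fb_\sigma$ is filtered by line bundles with no cohomology.
\end{proof}

\begin{lemma}\label{fibers}
The locus $\cG_E^\circ$ consists of the bundles $P=F\times^HG$ with $F\in\cH_E^\circ$. The degree zero reductions of such a bundle are exactly the constant sections $wB$ of $F\times^H(G/B)$, for $w\in W$.
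\end{lemma}

\begin{proof}
If $P\in\cG_E$ is induced from an $H$-bundle $F$, then
\begin{equation}\label{split}
\fg_P=(\fh\otimes\cO_E)\oplus\bigoplus_\alpha F_\alpha.
\end{equation}
So $\dim\Aut(P)=\dim H^0(E,\fg_P)$ equals $\dim H$ exactly when no $F_\alpha$ has a nonzero section. Since $F_{-\alpha}=F_\alpha^{-1}$, this says that each $F_\alpha$ is nontrivial of degree zero. In that case $\deg F\in\Lambda_H$ is killed by the roots. It is also killed by the characters of $G$, as $P\in\cG_E$, and so it vanishes. This proves the first assertion.

Let $\sigma$ be a degree zero reduction of such a bundle $P$, with $H$-bundle $F'$. By \eqref{split}, the Jordan-H\"older multiplicity of $\cO_E$ in $\fg_P$ is $\dim H$. Comparing with the filtration defined by $\sigma$, we see that no $F'_\alpha$ is trivial. Hence $H^0(E,\fg_P/\fb_\sigma)=0$, which forces $\fh\otimes\cO_E\subset\fb_\sigma$. The Borel subalgebras containing $\fh$ are the finitely many $w\fb$, and $E$ is connected, so $\sigma$ is a constant section $wB$. Conversely, the constant sections are the reductions induced from the $W$-translates of $F$, and these have degree zero.
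\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We begin with (2). By Lemmas~\ref{etale} and~\ref{fibers}, the locus $\cG_E^\circ$ is the image of the \'etale map $\cH_E^\circ\simeq\cB_E^\circ\to\cG_E$. So it is open and nonempty, hence dense. The same lemmas show that $\mu_E^{-1}(\cG_E^\circ)=\cB_E^\circ$, and that $W$ acts simply transitively on the fibers of the \'etale map $\cH_E^\circ\to\cG_E^\circ$. This map is therefore a $W$-torsor, which gives the right diagram. It follows that $\Aut(F\times^HG)/H$ is the stabilizer in $W$ of the class of $F\in\cH_E^\circ$. So $\cG_E^{rs}$ corresponds to the open substack $\cH_E^r/W$, and restriction gives the left diagram.

For (1), the map $\mu_E$ is proper by Lemma~\ref{proper}. Its image is closed and contains the dense substack $\cG_E^\circ$, so it is surjective. Let $S\to\cG_E$ be a smooth map from an irreducible variety, and put
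$$
X=S\times_{\cG_E}\cB_E,\qquad Z=X\times_SX.
$$
The map $Z\to\cZ_E$ is smooth, hence open. By Lemma~\ref{dense}, the inverse image $Z^\circ$ of $\cZ_E^\circ$ is then dense in $Z$. By (2), $Z^\circ$ is the part of $Z$ lying over $\cG_E^\circ$, and it is \'etale over $S$. Consequently
$$
\dim(Z\setminus Z^\circ)<\dim Z^\circ=\dim S.
$$
For $k>0$, let $S_k\subset S$ be the locus where the fiber of $X$ has dimension $k$. The fibers of $Z$ over $S_k$ have dimension $2k$ and lie in $Z\setminus Z^\circ$. Thus $\dim S_k+2k<\dim S$ whenever $S_k$ is nonempty.
\end{proof}

\begin{remark}
Since $\cZ_E^\circ\simeq W\times\cH_E^\circ$ is dense, $\cZ_E$ has $|W|$ irreducible components, each of dimension zero. This description is the main step in \cite{BZN}. Here it is a byproduct.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{main cor}]
Write $\pi:\cH_E^r\to\cG_E^{rs}$ for the $W$-cover, $j:\cG_E^{rs}\to\cG_E$ for the inclusion, and $\cL^r$ for the restriction of $\cL$ to $\cH_E^r$. As $\cB_E$ is smooth of dimension zero, the theorem and \S\ref{sheaves}(a) give
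$$
S_{E,\cL}\simeq j_{!*}\pi_*\cL^r.
$$
Restriction of local systems from $\cH_E$ to the dense open substack $\cH_E^r$ is fully faithful, because the map on fundamental groups is surjective. Together with \S\ref{sheaves}(b), this yields
$$
\End(S_{E,\cL})\simeq\Hom(\pi^*\pi_*\cL^r,\cL^r)\simeq\bigoplus_{w\in W}\Hom(w^*\cL,\cL).
$$
The equivariant structure identifies this algebra with $\End_{\Loc(\cH_E)}(\cL)\rtimes\BC[W]$. In particular $W$ acts on $S_{E,\cL}$, and the invariants form the direct summand
$$
\cS_E(\cL)\simeq j_{!*}\bigl((\pi_*\cL^r)^W\bigr).
$$
So $\cS_E$ is the composite of restriction to $\cH_E^r$, descent along $\pi$, and middle extension. Each of these is fully faithful.

Finally, let $\xi\in H^0(E,\fg_P^*)$ lie in the singular support of $S_{E,\cL}$. By Serre duality, the codifferential of $\mu_E$ at $(P,\sigma)$ is the restriction map $H^0(E,\fg_P^*)\to H^0(E,\fb_\sigma^*)$. By \S\ref{sheaves}(c), $\xi$ vanishes on $\fb_\sigma$ for some $\sigma$. The annihilator of a Borel subalgebra consists of nilpotent elements, so $\xi\in\cN$. The same bound then holds for the summand $\cS_E(\cL)$.
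\end{proof}

\end{document}
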